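# The Strain Distribution in Emergent Gravity and a Logarithmic Law for Apparent Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Verlinde's emergent gravity, matter removes entropy from inclusions in an elastic medium, and the resulting strain is read as apparent dark matter. The formula for the dark mass rests on an inequality for the integrated square of the strain, which is assumed to be saturated. We obtain a two-sided estimate for the whole distribution of the strain, valid for inclusions of any shape. It shows that the inequality is saturated exactly when the strain is distributed as around a single ball, and that this conclusion is stable. The apparent dark mass can then be computed exactly: its radial average is $\frac13M_B\ln(a_0/2g_B)$. Without assuming saturation we prove an upper bound with the same leading term. The dark mass of the elastic model can therefore exceed the Newtonian scaling by a logarithm, but never by the square root needed for the Tully-Fisher relation.

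## 1 Introduction and Summary

### 1.1 Apparent dark matter from elastic inclusions

Verlinde [1] proposed that the entropy of de Sitter space fills its volume and behaves as an elastic medium. A baryonic mass $M_B$ removes this entropy from a set of inclusions. Inside a ball $\mathcal B$ of radius $r$ and volume $V=V(r)$, the inclusions have volume $V_M$ and volume fraction $\phi$, where

$$
V_M=\frac{8\pi G}{a_0}\frac{M_Br}{3},\qquad \phi=\frac{V_M}{V}=\frac{2g_B}{a_0}. \tag{1.1}
$$

Here $a_0=cH_0$ and $g_B=GM_B/r^2$, and the elastic regime is $\phi<1$. The largest principal value $\varepsilon$ of the deviatoric strain is identified with an apparent surface mass density. Section 7.1 of [1] establishes an inequality for it:

$$
\Sigma_D=\frac{a_0}{8\pi G}\,\varepsilon,\qquad\qquad \int\varepsilon^2\,dV\le V_M. \tag{1.2}
$$

Suppose that the inequality is saturated, that the exterior of $\mathcal B$ can be neglected, and that $\varepsilon$ depends only on the radius. One then obtains the main result of [1],

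$$
\int_0^r\frac{GM_D^2(r')}{r'^2}\,dr'=\frac{M_Ba_0r}{6}. \tag{1.3}
$$

For a point mass its derivative gives $M_D=M_B\sqrt{a_0/6g_B}$, and with it the baryonic Tully-Fisher relation.

### 1.2 The question of averaging

Equation (1.3) has been compared with lensing, galaxy dynamics and Solar System data [2–5], and an aspherical version has been applied to discs [6]. Its status is reviewed in [7, 8].

Its derivation was challenged by Dai and Stojkovic [9]. They pointed out that (1.2) measures a root mean square, whereas a mass is the ordinary integral of a surface density. Assuming that the fluctuations of $\varepsilon$ average to zero, they recovered Newtonian scaling. Yoon [10] defended the formula on the basis of the correspondence between elastic and gravitational energies.

Neither argument computes the mean of $\varepsilon$. Since $\varepsilon$ is the largest eigenvalue of a traceless tensor, it is nonnegative, and its fluctuations need not cancel. The inequality (1.2) allows a mean as large as $\sqrt\phi$. This leaves open whether some arrangement of the inclusions spreads the strain evenly enough to give flat rotation curves.

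### 1.3 Outline: from the strain distribution to the apparent mass

We settle this question by controlling the distribution of the strain, of which (1.2) is a single moment. We work in four spacetime dimensions, as in (1.3). The inclusions may form any measurable set, and $|\cdot|$ denotes the volume of a set. There are three results.

*(i) Equality holds in (1.2) if and only if $\varepsilon\le1$ almost everywhere and*

$$
\big|\{\varepsilon>\tau\}\big|=V_M\Big(\frac1\tau-1\Big)\qquad\text{for }0<\tau<1. \tag{1.4}
$$

*Approximate equality implies an approximate version of (1.4), with an error independent of the geometry.*

*(ii) If equality holds and the centroid of the inclusions is the centre of $\mathcal B$, the apparent mass $M_D=\oint\Sigma_D\,dA$ obeys exactly*

$$
\overline M_D(r)\equiv\frac1r\int_0^rM_D(r')\,dr'=\frac{M_B}{3}\,\ln\frac{a_0}{2g_B}. \tag{1.5}
$$

*Such inclusions exist and follow the profile (1.1) as closely as desired.*

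*(iii) For an isolated system with all its baryons inside $r$, every arrangement of the inclusions, including those outside $\mathcal B$, satisfies*

$$
\overline M_D(r)\le\frac{M_B}{3}\Big(\ln\frac{a_0}{g_B}+1\Big). \tag{1.6}
$$

Equation (1.5) uses the saturation assumption behind (1.3) and dispenses with the other two. The bound (1.6) needs none of the three, and (1.5) shows that its leading term cannot be lowered.

Our tools have a history in analysis. Counting the minima of a tilted potential is the Alexandrov-Bakelman-Pucci method, and determinants restricted to Hessians of a given index were studied by Šverák [11]. Guerra [12] recently used Morse theory to prove sharp planar inequalities of this type. The integration over scales in section 4.3 follows an idea of [13].

The planar prototype of our logarithmic bound is due to Astala and to Eremenko and Hamilton [14]. Bañuelos and Osękowski [15] proved related bounds for scalar Fourier multipliers in higher dimensions. The shape independence in (1.4) is reminiscent of the Stein-Weiss identity for the Hilbert transform [16]. We have not found the two-sided estimate (3.1), or the results (i)–(iii), in the literature.

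Section 2 sets up the model and gives a heuristic derivation of the logarithm. Section 3 proves the two-sided estimate, and section 4 extracts the distribution of the strain. Section 5 derives the formulas for the apparent mass, and section 6 discusses their scope.

## 2 The Elastic Model and the Apparent Mass

### 2.1 Principal strains and the deficit

As in [1], the displacement and the strain derive from a potential that vanishes at infinity:

$$
u_i=\nabla_i\chi,\qquad \varepsilon_{ij}=\nabla_i\nabla_j\chi,\qquad \nabla^2\chi=-\tfrac32f. \tag{2.1}
$$

The source $f$ is the local fraction of the entropy that has been removed. In [1] it is the indicator function of the part $\mathcal V$ of the inclusion region that lies in $\mathcal B$. We call this the case of *sharp inclusions*, and statements (i) and (ii) refer to it. In sections 3, 4.3 and 5.3 we allow any measurable $0\le f\le1$, with $V_M=\int f\,dV>0$. Until section 5.3 the source vanishes outside $\mathcal B$. Integrals without a stated domain run over all of space.

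Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of $\varepsilon_{ij}$. Then $\varepsilon=\lambda_1+\frac12f\ge0$. We introduce

$$
s=\varepsilon+f,\qquad\gamma=\lambda_2-\lambda_3,
$$

so that

$$
\lambda_1=s-\tfrac32f,\qquad\lambda_2=-\tfrac12(s-\gamma),\qquad\lambda_3=-\tfrac12(s+\gamma). \tag{2.2}
$$

In units of $a_0^2/8\pi G$, the quantity $s$ is the largest principal value of the stress tensor of [1]. The gap $\gamma$ measures the difference between the two perpendicular strains.

From (2.2) we have $\varepsilon_{ij}\varepsilon_{ij}=\frac32\varepsilon^2+\frac12\gamma^2+\frac34f^2$. The identity $\int(\nabla_i\nabla_j\chi)^2dV=\int(\nabla^2\chi)^2dV$ therefore reads

$$
\int\varepsilon^2dV+\frac13\int\gamma^2dV=\int f^2dV. \tag{2.3}
$$

This is the origin of (1.2). For sharp inclusions we define the deficit $\delta$ by

$$
\int\varepsilon^2dV=(1-\delta)V_M,\qquad\text{equivalently}\qquad\int\gamma^2dV=3\delta V_M. \tag{2.4}
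$$

Saturation thus means that $\gamma=0$ almost everywhere.

### 2.2 The apparent dark mass

The mass associated with a surface density is its integral over the sphere. With (1.1) and (1.2),

$$
M_D(r)=\oint\Sigma_D\,dA,\qquad\qquad\overline M_D(r)=\frac{M_B}{3V_M}\int_{\mathcal B}\varepsilon\,dV. \tag{2.5}
$$

This definition reduces to that of [1] when $\varepsilon$ is radial, and it is the one used in [9]. In Gauss' law $\Sigma_D$ is the magnitude of a vector. Whatever direction is assigned to that vector, its flux is at most $M_D$, so our upper bounds apply to every such assignment.

### 2.3 A heuristic derivation of the logarithm

Consider one spherical inclusion of volume $v$. At a distance $\rho$ from its centre, outside the inclusion, the strain is $\varepsilon=v/V(\rho)$. In a medium with volume fraction $\phi$, each inclusion dominates a cell of volume about $v/\phi$. Integrating over the cell gives

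$$
\int_v^{v/\phi}\Big(\frac v{V'}\Big)^2dV'=v(1-\phi),\qquad\int_v^{v/\phi}\frac v{V'}\,dV'=v\ln\frac1\phi.
$$

The first integral is dominated by the immediate neighbourhood of the inclusion, where the strain is of order one. The second receives equal contributions from all scales. Summing over the cells suggests (1.5).

This argument assumes spherical inclusions and ignores the overlap of their fields. The next two sections remove both assumptions.

## 3 A Two-Sided Estimate for the Strain

For each level $\tau>0$ we compare the removed volume in the region $s>\tau$ with $\tau$ times the volume of that region:

$$
K(\tau)=\int_{\{s>\tau\}}(f-\tau)\,dV,\qquad\qquad Q(t)=\int_0^t(t-\tau)K(\tau)\,d\tau.
$$

For a single spherical inclusion $K$ vanishes identically. We will show that for every source and every $t>0$

$$
\boxed{\;0\le Q(t)\le\frac t2\int\gamma^2dV+\frac13\int\gamma^3dV.\;} \tag{3.1}
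$$

As $t\to\infty$, $Q(t)/t$ tends to $\int(fs-\frac12s^2)\,dV=\frac12\int(f^2-\varepsilon^2)\,dV$. The inequality (1.2) is therefore a limiting case of the lower bound.

The proof uses three standard facts.

- **(a)** The Calderón-Zygmund estimate gives $\|\varepsilon_{ij}\|_q\le C_q\|f\|_q$ for $1<q<\infty$ [17]. In particular $u$ is continuous and belongs to $W^{1,q}_{\rm loc}$ for all finite $q$.
- **(b)** A continuous map $F:\mathbb R^3\to\mathbb R^3$ in $W^{1,q}_{\rm loc}$ with $q>3$ is differentiable almost everywhere and maps null sets to null sets. For measurable $P$ it obeys the area formula $\int_P|\det DF|\,dV=\int\#\{x\in P:F(x)=y\}\,d^3y$ [18].
- **(c)** Suppose that a smooth function on a manifold has compact sublevel sets and nondegenerate critical points. Then the manifold is homotopy equivalent to a cell complex with one $j$-cell for each critical point of index $j$ [19].

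### 3.1 Counting minima and saddles

Fix $t>0$ and consider the map $F(x)=x+\frac2tu(x)$. The solutions of $F(x)=y$ are the critical points of

$$
w_y(x)=\tfrac12|x-y|^2+\tfrac2t\chi(x).
$$

By (2.2), the Hessian of $w_y$ has eigenvalues $\nu_1\ge\nu_2\ge\nu_3$ and determinant $J$ given by

$$
\nu_1=1+\frac{2s-3f}t,\qquad\nu_{2,3}=1-\frac{s\mp\gamma}t,\qquad J=\nu_1\frac{(t-s)^2-\gamma^2}{t^2}. \tag{3.2}
$$

The regions where the Hessian is nondegenerate of index 0 and of index 1 are

$$
P_0=\{s+\gamma<t\},\qquad P_1=\{|s-t|<\gamma\}.
$$

Since $u$ is bounded, all critical points lie within a fixed distance of $y$. By (b), for almost every $y$ they are finite in number, and at each of them $F$ is differentiable with $J\ne0$. Let $N_0(y)$ and $N_1(y)$ count those in $P_0$ and in $P_1$. We claim that

$$
0\le N_0-1\le N_1. \tag{3.3}
$$

The first inequality holds because $w_y$ has a global minimum. The second follows from (c), because a connected complex with $N_0$ vertices has at least $N_0-1$ edges.

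To apply (c) we must first smooth $w_y$ without changing its critical points. Near each critical point, replace $w_y$ by its quadratic Taylor polynomial, using a cutoff between radii $h$ and $2h$. In the transition region the gradient differs from that of the polynomial by $o(h)$. The gradient of the polynomial is at least a constant times $h$ there, so for small $h$ no critical point is created. The new function is smooth outside a compact set on which its gradient does not vanish. A sufficiently fine local mollification makes it smooth everywhere, with the same critical points and indices. This proves (3.3).

For large $|y|$ the function $w_y$ is strictly convex throughout the region that contains its critical points, so $N_0=1$ and $N_1=0$. Integrating (3.3) and using (b), we find

$$
0\le Z\equiv\int(N_0-1)\,d^3y\le\int_{P_1}|J|\,dV. \tag{3.4}
$$

Next we compute $Z$. Far from the source,

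$$
F(x)=x\Big(1-\frac{V_M}{t\,V(|x|)}\Big)+O(|x|^{-3}).
$$

For large $R$, put $R_\pm=R\,[1-V_M/(tV(R))]\pm CR^{-3}$ with a suitable constant $C$. Then $F$ maps the ball $|x|\le R$ into $|y|\le R_+$, and every preimage of a point with $|y|<R_-$ lies in that ball. Both comparison balls have volume $V(R)-3V_M/t+O(1/R)$. The area formula gives

$$
\int_{P_0\cap\{|x|\le R\}}J\,dV=V(R)-\frac{3V_M}t+Z+O(1/R).
$$

Letting $R\to\infty$, we obtain

$$
Z=\int\Big(\frac{3f}t-1+J\,\mathbf 1_{P_0}\Big)dV. \tag{3.5}
$$

### 3.2 From the counting formula to the estimate

We compare $J\mathbf 1_{P_0}$ with the value it would have if the gap vanished,

$$
J_*=\nu_1(1-z)^2,\qquad z=\min(s/t,1).
$$

Where $s\le t$ we have $\nu_1\ge\nu_2\ge0$. Hence (3.2) shows that $Y=J_*-J\mathbf 1_{P_0}$ is nonnegative.

We also need an upper bound on $Y+|J|\mathbf 1_{P_1}$. By (3.2), this quantity

- equals $\nu_1\gamma^2/t^2$ where $s\le t$,
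- is at most $\nu_1\gamma^2/t^2$ where $t<s<t+\gamma$,
- vanishes elsewhere.

In the first two cases $\nu_1\le3+2\gamma/t$. Adding $\int Y\,dV$ to (3.5) and using (3.4), we arrive at

$$
0\le\int\Big(\frac{3f}t-1+J_*\Big)dV\le\int\Big(\frac{3\gamma^2}{t^2}+\frac{2\gamma^3}{t^3}\Big)dV. \tag{3.6}
$$

Finally, the integrand in the middle can be written as

$$
\frac{3f}t-1+J_*=\frac{3f}t(2z-z^2)-(3z^2-2z^3)=\frac6{t^3}\int_0^{\min(s,t)}(t-\tau)(f-\tau)\,d\tau.
$$

Its integral over space is $6Q(t)/t^3$. All the integrals converge absolutely by (a). Multiplying (3.6) by $t^3/6$ gives (3.1).

## 4 The Distribution of the Strain

Write $W(\tau)=|\{s>\tau\}|$. For sharp inclusions we have $s\ge1$ on $\mathcal V$ and $s=\varepsilon$ elsewhere. It follows that

$$
K(\tau)=V_M-\tau W(\tau)\quad(\tau<1),\qquad K(\tau)\le(1-\tau)W(\tau)\quad(\tau>1). \tag{4.1}
$$

### 4.1 Saturation fixes the distribution

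Suppose that (1.2) is saturated. Then $\gamma=0$, and (3.1) forces $Q\equiv0$. Differentiating twice gives $K=0$ almost everywhere.

The second relation in (4.1) now shows that $s\le1$ almost everywhere. Thus $\varepsilon\le1$, and $\varepsilon=0$ inside the inclusions. The first relation gives $W(\tau)=V_M/\tau$ for almost all $\tau<1$, and by monotonicity for all of them. Subtracting the volume of the inclusions gives (1.4).

Integrating this distribution, we find

$$
\int\varepsilon^p\,dV=p\int_0^1\tau^{p-1}V_M\Big(\frac1\tau-1\Big)d\tau=\frac{V_M}{p-1}\qquad(p>1). \tag{4.2}
$$

The case $p=2$ proves the converse in statement (i).

Two conditions for equality are discussed in [1]: equal perpendicular strains, and hydrostatic strain inside the inclusions. We have just seen that the first implies the second.

### 4.2 Approximate saturation

The equality in [1] is meant to be approximate, so it matters that (1.4) is stable. The Cauchy-Schwarz inequality, together with (2.4) and (a) for $q=4$, gives $\int\gamma^3dV\le C\sqrt\delta\,V_M$. Hence for $t\le1$

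$$
0\le Q(t)\le\eta V_M,\qquad\eta=C'\sqrt\delta,
$$

where $C'$ is an absolute constant. For $0<h\le t\le1-h$, equation (4.1) gives

$$
Q(t+h)-2Q(t)+Q(t-h)=h^2V_M-\int_{t-h}^{t+h}\big(h-|\tau-t|\big)\,\tau W(\tau)\,d\tau.
$$

The left side is at most $2\eta V_M$ in magnitude. Since $W$ is nonincreasing, the last integral lies between $h^2t\,W(t+h)$ and $h^2t\,W(t-h)$. Choosing $t=\tau\pm h$, we obtain

$$
\frac{1-2\eta/h^2}{\tau+h}\le\frac{W(\tau)}{V_M}\le\frac{1+2\eta/h^2}{\tau-h}\qquad(2h\le\tau\le1-2h). \tag{4.3}
$$

Take $h=\delta^{1/6}$. At each fixed $0<\tau<1$, the volume outside the inclusions where $\varepsilon>\tau$ then differs from (1.4) by $O(\delta^{1/6})V_M$, uniformly in the geometry. This completes statement (i).

### 4.3 The mean strain for an arbitrary source

We now drop saturation and allow any $0\le f\le1$. For $1<p<2$ we multiply $Q(t)\ge0$ by $t^{p-4}$ and integrate over $t$, using

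$$
\int_\tau^\infty(t-\tau)\,t^{p-4}dt=\frac{\tau^{p-2}}{(2-p)(3-p)}.
$$

The result is $\int_0^\infty K(\tau)\,\tau^{p-2}d\tau\ge0$, which is the same as

$$
\int s^p\,dV\le\frac p{p-1}\int f\,s^{p-1}dV. \tag{4.4}
$$

The exchanges of integration are justified because $s\in L^p$.

Part of the left side comes from the exterior of $\mathcal B$. There $s=\lambda_1\ge\partial_r^2\chi$. By Newton's theorem, the average of $\partial_r^2\chi$ over a sphere of radius $r'>r$ is $V_M/V(r')$. By convexity of $s^p$, the exterior contributes at least

$$
\int_V^\infty\Big(\frac{V_M}{V'}\Big)^pdV'=\frac{V_M\,\phi^{p-1}}{p-1}.
$$

Subtracting this from (4.4) gives

$$
\int_{\mathcal B}s^p\,dV\le\int f\,\frac{p\,s^{p-1}-\phi^{p-1}}{p-1}\,dV.
$$

We can now let $p\to1$. Dominated convergence applies, since $f\le s$ and $s\in L^2$. The right side tends to $\int f\,[1+\ln(s/\phi)]\,dV$, and therefore

$$
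\int_{\mathcal B}\varepsilon\,dV\le\int f\,\ln\frac s\phi\,dV. \tag{4.5}
$$

For sharp inclusions, the inequality $\ln(1+\varepsilon)\le\varepsilon$ turns (4.5) into

$$
\int_{\mathcal B\setminus\mathcal V}\varepsilon\,dV\le V_M\ln\frac1\phi. \tag{4.6}
$$

To include the interior of the inclusions, and general $f$, we apply Jensen's inequality to (4.5) with the probability density $f/V_M$. By (2.3) and Cauchy-Schwarz, $\int fs\,dV\le2\int f^2dV\le2V_M$. We conclude that

$$
\int_{\mathcal B}\varepsilon\,dV\le V_M\ln\frac2\phi. \tag{4.7}
$$

For comparison, (1.2) and Cauchy-Schwarz give only $V_M/\sqrt\phi$.

## 5 Apparent Dark Matter from the Strain Distribution

### 5.1 The exact formula

Assume again that (1.2) is saturated. To pass from (4.2) to an integral over $\mathcal B$ we need the field outside $\mathcal B$. We show that it is a pure monopole.

Expand $\chi$ at large distance $\rho$ from the centroid of $\mathcal V$. The dipole term vanishes, so

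$$
\chi=\frac{3V_M}{8\pi\rho}+\frac{Y_\ell}{\rho^{\ell+1}}+\dots,
$$

where $Y_\ell$ is the first nonzero higher multipole, if there is one, and $\ell\ge2$. The monopole has $\lambda_2=\lambda_3$, with the tangent plane of the sphere as eigenspace. By degenerate perturbation theory, the gap at order $\rho^{-\ell-3}$ is the eigenvalue splitting of $\nabla_a\nabla_bY_\ell$ on the unit sphere.

Since $\gamma=0$, the traceless part of this tensor must vanish. But its square integrates to

$$
\tfrac12(\ell-1)\ell(\ell+1)(\ell+2)\oint Y_\ell^2\,d\Omega,
$$

which is positive. So there is no higher multipole. By analytic continuation, $\varepsilon=V_M/V(\rho)$ throughout the exterior of $\mathcal B$.

Let $\rho_*$ be the distance from the centroid to $\partial\mathcal B$ along a given ray, and let brackets denote the average over directions. Removing the exterior from (4.2) gives

$$
\int_{\mathcal B}\varepsilon^p\,dV=\frac{V_M}{p-1}\Big[1-\Big\langle\Big(\frac{V_M}{V(\rho_*)}\Big)^{p-1}\Big\rangle\Big]. \tag{5.1}
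$$

If the centroid lies a distance $b$ from the centre, the values of $\rho_*$ on opposite rays have product $r^2-b^2$. The limit $p\to1$ is therefore

$$
\int_{\mathcal B}\varepsilon\,dV=V_M\Big[\ln\frac1\phi+\frac32\ln\Big(1-\frac{b^2}{r^2}\Big)\Big]. \tag{5.2}
$$

For $b=0$, equations (1.1) and (2.5) turn this into the formula (1.5). In that case (4.6) is also an equality.

### 5.2 Inclusions that realise the formula

We now construct saturating inclusions with the required radial profile, using Hashin's coated spheres [20]. Suppose that for $r\ge r_0$ the volume $V_M(r)$ is nondecreasing, while $\phi(r)$ is nonincreasing and at most one. This covers the region $g_B\le a_0/2$ around a point mass. It also covers extended systems in the range where $g_B\le a_0/2$ and $g_B$ decreases outwards.

Choose any radii $r_0<r_1<\dots<r_N$, write $\phi_j=\phi(r_j)$, and define $\rho_j$ by

$$
V(\rho_j)=\frac{V_M(r_{j-1})}{\phi_j}.
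$$

The two monotonicity conditions ensure that $r_{j-1}\le\rho_j\le r_j$.

Start from the radial source that equals $\phi_0$ for $r<r_0$, equals $\phi_j$ for $\rho_j<r<r_j$, and vanishes elsewhere. It encloses exactly the volume $V_M(r_j)$ at each radius $r_j$. In each filled region the enclosed volume fraction is constant, so the strain is hydrostatic. In each empty shell the strain is that of a monopole.

Next, exhaust each filled region up to a null set by disjoint balls. In each ball, concentrate the source into a concentric core with $f=1$ and relative volume $\phi_j$. By Newton's theorem this changes the strain only inside that ball, where it becomes the strain of the isolated core. The infinitely many changes converge in $L^2$ by (a).

The result is a set of sharp inclusions with $\gamma=0$ almost everywhere. Its part inside any radius $r_j$ is centred at the origin, and its part outside $r_j$ produces no strain inside. Hence (1.5) holds at all the radii $r_j$ simultaneously, even with the outer inclusions present. This completes statement (ii).

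Since the radii can be spaced arbitrarily finely, we may differentiate (1.5) to obtain the coarse-grained mass of these configurations. With $\alpha=d\ln M_B/d\ln r$ it is

$$
M_D(r)=\frac{M_B(r)}3\Big[(1+\alpha)\ln\frac{a_0}{2g_B}+2-\alpha\Big]. \tag{5.3}
$$

This takes the place of $M_D=M_B\sqrt{(1+\alpha)a_0/6g_B}$, which follows from (1.3).

### 5.3 A bound for all configurations

For a general configuration, the inclusions outside $\mathcal B$ also strain its interior. The largest eigenvalue is subadditive, so we can estimate their effect separately.

An exterior source element at $y$ adds at most $f(y)\,d^3y/V(|x-y|)$ to $\varepsilon(x)$. The average of $|x-y|^{-3}$ over the sphere $|x|=\rho$ is $1/[r'(r'^2-\rho^2)]$, where $r'=|y|>\rho$. Integrating over $\mathcal B$, a unit of source at radius $r'$ therefore contributes at most

$$
k(r')=3\int_0^r\frac{\rho^2\,d\rho}{r'(r'^2-\rho^2)}=3\sum_{j\ge1}\frac{(r/r')^{2j+1}}{2j+1}.
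$$

If all baryons lie inside $r$, then by (1.1) the source between $r$ and $r'$ has volume at most $V_M(r'-r)/r$. Since $k$ is decreasing, the total contribution is at most

$$
\frac{V_M}r\int_r^\infty k(r')\,dr'=3V_M\sum_{j\ge1}\frac1{2j(2j+1)}=3(1-\ln2)\,V_M<V_M.
$$

Adding this to (4.7) and using (2.5) proves (1.6). If one uses the stress $s$ in place of $\varepsilon$ inside the inclusions, the bound increases only by $M_B/3$.

We can now compare with the point-mass profile $M_D=M_B\sqrt{\xi/6}$ of [1], where $\xi=a_0/g_B$. Counting only the elastic region $\xi>2$, that profile has

$$
\frac{\overline M_D}{M_B}=\frac12\sqrt{\frac\xi6}\,\Big(1-\frac2\xi\Big).
$$

The three expressions for $\overline M_D/M_B$ take the following values.

| $a_0/g_B$ | Profile of [1] | Exact law (1.5) | Bound (1.6) |
|---|---|---|---|
| $10^2$ | 2.00 | 1.30 | 1.87 |
| $10^3$ | 6.44 | 2.07 | 2.64 |
| $10^4$ | 20.4 | 2.84 | 3.40 |

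The excess over the bound keeps growing with $\xi$. Thus no arrangement of the inclusions produces this profile down to $g_B=a_0/100\approx7\times10^{-12}\,{\rm m\,s^{-2}}$.

Changing the numerical coefficient does not help. An asymptotically flat rotation curve in a spherical halo requires $\overline M_D\propto r$, whereas (1.6) allows only growth like $\ln r$.

## 6 Discussion and Outlook

### 6.1 Mean strain versus root mean square strain

The distribution (1.4) explains the disagreement between [1] and [9]. For centred, saturating inclusions with $\phi\ll1$, the strain in $\mathcal B$ has

$$
\text{median}\simeq2\phi,\qquad\text{mean}=\phi\ln\frac1\phi,\qquad\text{root mean square}\simeq\sqrt\phi.
$$

At a typical point the strain has the Newtonian size found in [9]. The root mean square is the quantity computed in [1]. Half of $\int\varepsilon^2dV$, however, comes from the region $\varepsilon>\frac12$, whose volume is only $V_M$. The apparent mass is governed by the mean, which lies between the two.

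Heavy tails of this kind are familiar from the fields of random point defects [21]. Here they arise without any assumption of randomness or diluteness, because saturation itself forces them. Our main conclusion is the following.

*In the elastic model of emergent gravity, with the surface density proportional to the principal strain, the apparent dark mass exceeds the baryonic mass by at most a logarithmic factor. Under the saturation assumption of the model, its value is given by (1.5).*

### 6.2 Scope of the result

We have taken the removed volume (1.1), the elastic equations (2.1) and the identification in (1.2) as given. Our results say nothing about the microscopic arguments that motivate them. They concern spherical averages, as does (1.3), and they do not exclude a larger strain confined to a thin disc. The leading term in (1.6) is optimal, but we do not claim this for its additive constant or for the exponent in section 4.2.

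Equation (1.3) survives as a statement about energy: for $p=2$ and $b=0$, equation (5.1) reproduces it for the root mean square strain, up to a factor $1-\phi$. One may postulate that matter responds to this root mean square, in the spirit of the energy matching in [1, 10]. Phenomenological tests of (1.3) are tests of that postulate, and our argument does not affect them. Nor does it affect theories that start from a nonlinear action, such as [22].

The bound (1.6) shows that such a postulate is an additional physical ingredient. No choice of inclusions makes it a consequence of linear elasticity and Gauss' law. A derivation of the Tully-Fisher relation along these lines must explain how an elastic energy, stored mostly in a small fraction of space, gives rise to a smooth force in the rest.
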